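\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cuntz-Krieger semigroups]{Cuntz-Krieger semigroups:\\ their characterization by quasi-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Lawson characterized graph inverse semigroups and completed them to Cuntz-Krieger semigroups.
We characterize the completions.
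An arbitrary Boolean inverse semigroup has a quasi-free ring if and only if it is a corner of the Cuntz-Krieger semigroup of a countable graph with free groups attached to its sources.
In particular, a fundamental Boolean inverse semigroup is the Cuntz-Krieger semigroup of a finite graph exactly when its ring is finitely generated and quasi-free.
\end{abstract}
\maketitle

\section{Introduction}

Non-commutative Stone duality matches Boolean inverse semigroups with ample groupoids \cite{LL}, and the basic examples on both sides come from directed graphs.
The aim of this paper is to recognize these examples when no graph is given.
Jones and Lawson \cite{JL} proved that the graph inverse semigroups $P_{G}$ are exactly the combinatorial proper Perrot semigroups.
The chief requirement is that the non-zero idempotents form a forest.
For graphs whose in-degrees are finite and at least $2$, they also completed $P_{G}$ to a Boolean inverse semigroup $CK_{G}$, the {\em Cuntz-Krieger semigroup}, and identified it with the ample semigroup of the graph groupoid.
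Du Preez, Grimley, Lira, Milan and Ramamurthy \cite{DP} later characterized the inverse semigroups that are Morita equivalent to some $P_{G}$.
Both characterizations read the graph off the natural partial order.
This cannot be done after completion, because the idempotents of $CK_{G}$ form a generalized Boolean algebra, in which no forest is distinguished.

We show that the existence of the forest is equivalent to a splitting property.
Following Cuntz and Quillen \cite{CQ}, call an algebra $R$ over a commutative ring $k$ {\em quasi-free} if every surjective homomorphism of $k$-algebras $B \rightarrow R$ whose kernel has square zero has a homomorphic section.
For a unital algebra over a field, this means that the Hochschild cohomological dimension is at most one.
Chen, Li and Wang \cite{CLW} proved that Leavitt path algebras of row-countable graphs have dimension at most one.
Our theorem is a converse, and it has three aspects.
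First, a Boolean inverse semigroup has a quasi-free ring if and only if it is a corner of a Cuntz-Krieger semigroup with free groups attached at the sources; we assume neither countability nor the existence of meets.
Second, when the ring is finitely generated, the graph may be taken finite and no corner is needed.
Third, under mild conditions on isotropy, a groupoid whose algebra is abstractly isomorphic to a Leavitt path algebra must itself come from a graph.

The closest result of this kind that we know is Steinberg's theorem that the AF groupoids are the ample groupoids of homological dimension zero \cite{St2}.
One dimension higher, groupoid cohomology does not single out graphs: all semi-saturated partial actions of free groups on Boolean compact spaces have cohomological dimension at most one \cite{St1}.
Bimodules see more because they see {\em pairs} of units.
The main work below is to show that quasi-freeness makes a suitable part of the groupoid act properly on pairs of distinct units.

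Several ideas in the proof are borrowed.
Obtaining cuts from a derivation into a free module is Dunwoody's method \cite{Du,DD}, and we use his theorem to see that the isotropy groups are free.
The proof of Lemma~\ref{le: loop} adapts the bottleneck and layering arguments for quasi-trees \cite{Ma,CD}.
The link between trees, ultrametrics and groupoids of local similarities was developed by Hughes \cite{Hu}.

Throughout, $S$ is a Boolean inverse semigroup, identified with the semigroup of compact open bisections of its ample groupoid $\cG$.
The unit space $X$ is Hausdorff, but $\cG$ need not be.
We write $\dom$ and $\ran$ for domain and range, and $\cG^{x} = \ran^{-1}(x)$.
The Steinberg algebra $k\cG$ is spanned by the characteristic functions of the elements of $S$ \cite{St0}, and we identify each element with its characteristic function.
We have $k\cG = k \otimes \Z\cG$ \cite[Corollary~2.3]{Li}, and we call $\Z\cG$ the {\em ring} of $S$.
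The semigroup $S$ is {\em fundamental} when the interior of the isotropy of $\cG$ is $X$.

\section{The characterization theorem}

Let $G$ be a countable directed graph with finite in-degrees.
As in \cite{JL}, a path $\mu = a_{1} \cdots a_{n}$ satisfies $\dom(a_{j}) = \ran(a_{j+1})$; it starts at $\dom(a_{n})$ and ends at $\ran(a_{1})$.
A {\em source} is a vertex of in-degree zero.
A {\em boundary path} is a right-infinite path, or a finite path that starts at a source.
Attach a group $\Gamma_{v}$ to each source $v$, and put $\Gamma_{v} = 1$ at the other vertices.
For paths $\mu, \nu$ starting at $v$ and $\gamma \in \Gamma_{v}$, let $\mu\gamma\nu^{-1}$ be the set of all triples
$$(\mu w, |\mu| - |\nu|, \nu w) \quad (w \text{ infinite}), \qquad (\mu w, \gamma, \nu w) \quad (w \text{ finite}),$$
where $w$ runs over the boundary paths ending at $v$.
The triples form an ample groupoid, with the sets $\mu\gamma\nu^{-1}$ as a basis.
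We denote its semigroup of compact open bisections by $CK_{G,\Gamma}$.
When all the groups are trivial, the groupoid is the graph groupoid and we write $CK_{G}$, in agreement with \cite{JL}.
The {\em corner} at a set $V$ of vertices is the semigroup obtained by restricting the groupoid to the boundary paths that end in $V$.

An inverse subsemigroup $T$ of $S$ containing zero is a {\em Perrot basis} if the following hold.
\begin{description}
\item[{\rm (B1)}] $T$ is a basis for the topology of $\cG$.
\item[{\rm (B2)}] $T$ has countably many idempotents, any two of them are disjoint or comparable, and each non-zero one lies beneath only finitely many others.
\item[{\rm (B3)}] The maximal subgroup of $T$ at an idempotent with more than one point is trivial.
\end{description}
Condition (B2) contains the axioms (P1)--(P3) of \cite{JL}.

\begin{theorem}\label{the: main}
Let $S$ be any Boolean inverse semigroup and let $k$ be any field. The following are equivalent.
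\begin{enumerate}
\item $S$ is isomorphic to a corner of some $CK_{G,\Gamma}$ in which all the groups $\Gamma_{v}$ are free.
\item The ring $\Z\cG$ is quasi-free.
\item The $k$-algebra $k\cG$ is quasi-free and the isotropy groups of $\cG$ are torsion-free.
\item $S$ has a Perrot basis and the isotropy groups at isolated points of $X$ are free.
\end{enumerate}
If these hold and $k\cG$ is finitely generated, then $S \cong CK_{G,\Gamma}$ for a finite graph $G$.
\end{theorem}

We prove (4)$\Rightarrow$(1) and the last assertion in Section~2.1, (1)$\Rightarrow$(2) in Section~2.2, and (2)$\Rightarrow$(3) in Section~2.3.
The implication (3)$\Rightarrow$(4) is begun in Section~2.3 and occupies Section~3.

\subsection{Perrot bases}

Let $T$ be a Perrot basis.
The {\em children} of an idempotent of $T$ are the non-zero idempotents of $T$ that it immediately covers.
By (B1), (B2) and compactness, an idempotent with more than one point is the disjoint union of its finitely many children.
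The next construction is in the spirit of \cite{JL,DP}.

\begin{lemma}\label{le: graph}
If $S$ has a Perrot basis $T$, then $S$ is isomorphic to the corner of some $CK_{G,\Gamma}$ at a set $V$.
Every vertex has a path to $V$, the $\Gamma_{v}$ are isotropy groups at isolated points, and $V$ corresponds to the set of maximal idempotents of $T$.
If each non-zero $\mathscr{D}$-class of $T$ contains a maximal idempotent, then $V$ is the set of all vertices.
\end{lemma}
\begin{proof}
Choose a representative idempotent in each non-zero $\mathscr{D}$-class, maximal if possible, and make it a vertex.
For each child $c$ of a representative $v$, choose $a \in T$ with $\ran(a) = c$ and with $\dom(a)$ a representative, and make $a$ an edge from $\dom(a)$ to $v$.
Make each remaining maximal idempotent $e$ a vertex with one incoming edge, namely an element $a \in T$ with $\ran(a) = e$ and with $\dom(a)$ a representative.
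Let $V$ be the set of maximal idempotents.
The sources are the representatives that are single points.
For these, let $\Gamma_{v}$ be the maximal subgroup of $T$ at $v$, which is the whole isotropy group by (B1).

Evaluate paths by multiplying in $T$.
Conjugation in $T$ takes children to children.
So, by induction on the number of idempotents above it, each non-zero idempotent equals $\mu\mu^{-1}$ for exactly one path $\mu$ from a representative to $V$.
By (B3), each non-zero element of $T$ is then uniquely of the form $\mu\gamma\nu^{-1}$ for two such paths.
Boundary paths ending in $V$ correspond to maximal chains of non-zero idempotents, and so to points of $X$.
Send each triple in the set $\mu\gamma\nu^{-1}$ to the arrow of the element $\mu\gamma\nu^{-1} \in T$ with the corresponding domain.
This functor maps basic bisections onto elements of $T$, so it is surjective.
Two elements of $T$ that share an arrow have a common restriction in $T$ containing it, so the uniqueness above makes the functor injective.
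It matches the two bases and is therefore a homeomorphism.
\end{proof}

The second half of the next proof is a semigroup version of the fact that corners of Leavitt path algebras of finite graphs are Leavitt path algebras \cite{AN}.

\begin{lemma}\label{le: finite}
If $S$ has a Perrot basis and $k\cG$ is finitely generated, then $S \cong CK_{G,\Gamma}$, where $G$ is finite and the $\Gamma_{v}$ are isotropy groups at isolated points.
\end{lemma}
\begin{proof}
Let $T$, $G$ and $V$ be as in Lemma~\ref{le: graph}.
The generators have a common local unit, so $X$ is compact and $V$ is finite.
The algebra is generated by finitely many elements $\mu\gamma\nu^{-1}$.
Choose a finite subgraph $G'$ that contains these paths and all edges into $V$, in which every vertex has a path to $V$, and which contains all or none of the edges into each of its vertices.
The elements $\mu\gamma\nu^{-1} \in T$ with $\mu, \nu$ in $G'$ span a subalgebra, and so they span $k\cG$.
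Suppose that a source $u$ of $G'$ is not a source of $G$, and let $\mu$ be a path in $G'$ from $u$ to $V$.
Then every function in this span is constant on $\mu\mu^{-1}$, which has more than one point.
This is absurd.
Hence $G'$ is closed under incoming edges, and $G = G'$ is finite.

The {\em type} of an idempotent of $T$ is the representative of its $\mathscr{D}$-class, and its {\em depth} is the number of idempotents strictly above it.
Partition $X$ into the idempotents of depth $n$ and the singletons of smaller depth, and let $\tau$ be the set of types of the blocks.
For large $n$, the set $\tau$ contains every source and meets each of the finitely many simple cycles.
Every infinite path then visits $\tau$ infinitely often.
It follows that zero, together with the elements of $T$ whose domain and range lie inside blocks and have type in $\tau$, is again a Perrot basis.
Its maximal idempotents are the blocks, and each of its non-zero $\mathscr{D}$-classes contains one.
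Apply Lemma~\ref{le: graph} to this basis.
\end{proof}

\subsection{Lifting the Cuntz-Krieger relations}

Over a field and without groups or corners, the following is contained in \cite{CLW}.

\begin{proposition}\label{prop: lift}
If all the $\Gamma_{v}$ are free, the ring $R$ of any corner of $CK_{G,\Gamma}$ is quasi-free.
\end{proposition}
\begin{proof}
Let the corner be at $V$. We may discard the vertices with no path to $V$.
As an abelian group, $R$ is presented by the elements $\mu\gamma\nu^{-1}$ with $\mu, \nu$ ending in $V$, subject to
\begin{equation}\label{eq: CK}
\mu\nu^{-1} = \sum_{\ran(a) = v} \mu a (\nu a)^{-1} \qquad (\mu, \nu \text{ starting at a non-source } v).
\end{equation}
Indeed, \eqref{eq: CK} lets us expand any linear relation until each $\nu$ has a fixed length or is a boundary path, and then distinct terms are disjoint and non-empty.

For each vertex $u$ choose a path $\mu_{u}$ from $u$ to $V$, empty if $u \in V$.
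Put $e_{u} = \mu_{u}\mu_{u}^{-1}$, and put $\hat{a} = \mu_{v}a\mu_{u}^{-1}$ for an edge $a$ from $u$ to $v$.
Let $B \rightarrow R$ be a square-zero extension.
Lift the $e_{u}$ to idempotents $\tilde{e}_{u}$.
Since $V$ is countable, those with $u \in V$ can be chosen orthogonal.
Lift each $\hat{a}$ to $\tilde{a} \in \tilde{e}_{v}B\tilde{e}_{u}$.
If $a_{1}, \ldots, a_{n}$ are the edges into a non-source $v$, then the row $(\hat{a}_{j})$ has the column $(\hat{a}_{j}^{-1})$ as its inverse.
The kernel is nilpotent, so the row $(\tilde{a}_{j})$ has an inverse column $(\tilde{a}_{j}^{\ast})$; that is,
$$\tilde{a}_{j}^{\ast}\tilde{a}_{j} = \tilde{e}_{\dom(a_{j})}, \qquad \tilde{a}_{j}^{\ast}\tilde{a}_{l} = 0 \ \ (j \neq l), \qquad \sum_{j} \tilde{a}_{j}\tilde{a}_{j}^{\ast} = \tilde{e}_{v}.$$
As $\Gamma_{u}$ is free, the map $\gamma \mapsto \mu_{u}\gamma\mu_{u}^{-1}$ lifts to a homomorphism $\gamma \mapsto \tilde{\gamma}$ into the units of $\tilde{e}_{u}B\tilde{e}_{u}$.
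Extend the notation multiplicatively to paths.
Then $\mu\gamma\nu^{-1} \mapsto \tilde{\mu}\tilde{\gamma}\tilde{\nu}^{\ast}$ respects products and \eqref{eq: CK}, and it is a section.
\end{proof}

\subsection{Some consequences of quasi-freeness}

In this subsection, $k$ is a field and $R = k\cG$ is quasi-free.
If $X$ is not compact, adjoin a unit $\infty$ to $\cG$ so that the unit space becomes the one-point compactification.
This replaces $R$ by its unitization, which is again quasi-free.
A Perrot basis for the enlarged groupoid gives one for $\cG$ when the elements containing $\infty$ are discarded.
{\em We therefore assume that $X$ is compact.}
By \cite{CQ}, the kernel $\Omega$ of the multiplication $R \otimes R \rightarrow R$ is a projective bimodule, and $R$ is hereditary.

Put $\cH = \cG \times \cG$.
Using inversion in the second factor, $R$-bimodules are left $k\cH$-modules, and $\Omega$ is the kernel of the map $k\cH \rightarrow R$ given by $s \times t \mapsto st^{-1}$.
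As a left ideal, $\Omega$ is generated by the elements
$$e \times f \quad (e, f \text{ disjoint idempotents}), \qquad \partial s = s \times s - \ran(s) \times \ran(s) \quad (s \in S).$$
To see this, put $e = \dom(s)\dom(t)$.
Modulo the left ideal that these elements generate, $s \times t \equiv se \times te \equiv st^{-1} \times \ran(te) \equiv st^{-1} \times X$.
List the generators as $(\omega_{i})_{i \in I}$, writing $\omega_{i} = \partial s_{i}$ for those of the second kind.
Projectivity gives a {\em dual basis}: module maps $\varphi_{i} \colon \Omega \rightarrow k\cH$ such that, for each $\omega \in \Omega$, almost all $\varphi_{i}(\omega)$ vanish and $\omega = \sum_{i} \varphi_{i}(\omega)\omega_{i}$.

For $p \in X \times X$ and $f \in k\cH$, let $f_{p}$ be the restriction of $f$ to $\cH^{p}$, regarded as a finite linear combination of arrows.
Put $\Omega_{p} = \{\omega_{p} \colon \omega \in \Omega\}$.
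We have $f_{p} = 0$ exactly when some compact open neighbourhood of $p$ annihilates $f$ on the left.
So the $\varphi_{i}$ induce maps on the $\Omega_{p}$ that commute with left multiplication by arrows.
We assemble them into one map $\varphi$, whose values are finite linear combinations of pairs $(\xi,i) \in \cH^{p} \times I$.
If $\varphi(z) = \sum c_{\xi,i}\,(\xi,i)$, then
\begin{equation}\label{eq: dual}
z = \sum c_{\xi,i}\, \xi\,(\omega_{i})_{\dom(\xi)}.
\end{equation}
For $\eta \in s \times s$, and for products of such arrows, put $\Phi(\eta) = \varphi(\eta - \ran(\eta))$.
Then $\Phi(\eta\eta') = \Phi(\eta) + \eta\Phi(\eta')$.
An off-diagonal pair $p$ belongs to $\Omega_{p}$, so
\begin{equation}\label{eq: inner}
\Phi(\eta) = \eta\varphi(\dom(\eta)) - \varphi(\ran(\eta)) \quad \text{if the ends of $\eta$ are off the diagonal.}
\end{equation}

A {\em wall} is a pair $(h,i) \in \cG \times I$; it has {\em base} $h$ and {\em type} $i$.
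If $\omega_{i} = \partial s_{i}$ and $\dom(h) \in \ran(s_{i})$, the wall has an {\em edge}, joining $h$ to the arrow $hs_{i}$, and its boundary is $hs_{i} - h$.
Other walls have boundary $0$.
For $g \in \cG$, let $\beta(g)$ be the combination of walls obtained from $\Phi(g,g)$ by keeping the terms $((h,h),i)$.
Then $\beta(gg') = \beta(g) + g\beta(g')$.
Keeping only the diagonal arrows in \eqref{eq: dual} shows that
\begin{equation}\label{eq: boundary}
\text{the boundary of $\beta(g)$ is $g - \ran(g)$.}
\end{equation}
For $g,h \in \cG^{x}$, the walls {\em between} $g$ and $h$ are those occurring in $\beta(h) - \beta(g) = g\beta(g^{-1}h)$.
Their edges contain a simple walk from $g$ to $h$, for otherwise summing the boundary $h-g$ over the component of $g$ would give $-1 = 0$.
We choose such a walk and call it the {\em chain} from $g$ to $h$.

\begin{lemma}\label{le: cd}
Every isotropy group of $\cG$ has cohomological dimension at most one over $k$.
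\end{lemma}
\begin{proof}
The isotropy group $\Lambda$ at $x$ acts freely on $\cG^{x}$ and on the walls based in $\cG^{x}$.
The map $g - x \mapsto \beta(g)$ is $k\Lambda$-linear on the kernel of the augmentation $k\cG^{x} \rightarrow k$, and it has a $k\Lambda$-linear left inverse by \eqref{eq: boundary}.
So this kernel is projective.
\end{proof}

\begin{corollary}\label{cor: base}
In Theorem~\ref{the: main}, {\rm (2)} implies {\rm (3)}, and {\rm (3)} implies that all isotropy groups are free.
\end{corollary}
\begin{proof}
Assume (2), and let $K$ be any field.
A square-zero extension $B$ of $K\cG$ pulls back to one of $\Z\cG$.
A section of the latter gives a ring homomorphism $\Z\cG \rightarrow B$, which extends to a section on $K\cG = K \otimes \Z\cG$.
So $K\cG$ is quasi-free.
Lemma~\ref{le: cd} for $K = \mathbb{F}_{p}$ excludes isotropy of order $p$.
The second claim follows from Dunwoody's theorem \cite{Du}: a group of cohomological dimension at most one over a field acts on a tree with finite stabilizers.
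\end{proof}

{\em From now on the isotropy groups are torsion-free.}

\begin{lemma}
The groupoid $\cG$ is Hausdorff.
\end{lemma}
\begin{proof}
It suffices to show that $O = s \cap X$ is closed in $X$ for each $s \in S$.
Suppose that $x \in \overline{O} \setminus O$.
The arrow $g \in s$ with range $x$ is then a non-trivial element of the isotropy group $\Lambda$ at $x$.
Since $R$ is hereditary, the left annihilator of $s - \ran(s)$ is $Rf$ for an idempotent $f \in R$.
It contains each compact open $e \subseteq O$, so $ef = e$, and hence $f = 1$ on $O$.
From $fs = f\ran(s)$, the restriction of $f$ to $\Lambda$ is invariant under right translation by $g$.
It has finite support and $g$ has infinite order, so it is zero.

Write $f = \sum c_{j}u_{j}$ with $u_{j} \in S$.
A bisection $u_{j}$ that misses $\Lambda$ contains no units near $x$.
Those that contain a given element of $\Lambda$ coincide over a neighbourhood of $x$, and their coefficients sum to zero.
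So $f$ vanishes at all units near $x$, a contradiction.
\end{proof}

In particular, the elements of $k\cH$ are locally constant functions with compact support.
The next lemma has an analogue in Gruenhage's theorem that a compact space is metrizable if the complement of its diagonal is paracompact \cite{Gr}.

\begin{lemma}\label{le: countable}
There is a second countable open subgroupoid $\cG_{0} \supseteq X$ that contains every arrow whose range is not isolated, and for which the dual basis restricts to a countable dual basis.
\end{lemma}
\begin{proof}
By a closure argument, choose a countable inverse submonoid $S_{0}$ of $S$ that is closed under orthogonal joins and differences of idempotents and has the following two properties.
Here $I_{0}$ indexes the generators made from elements of $S_{0}$.
\begin{enumerate}
\item[(a)] Each idempotent of $S_{0}$ with more than one point properly contains a non-zero idempotent of $S_{0}$.
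\item[(b)] If $j \in I_{0}$, then $\varphi_{i}(\omega_{j}) = 0$ for $i \notin I_{0}$, and each $\varphi_{i}(\omega_{j})$ is a linear combination of rectangles $s \times t$ with $s,t \in S_{0}$.
\end{enumerate}

We claim that distinct points $x,y$ are separated by an idempotent of $S_{0}$ if and only if $\varphi((x,y))$ involves only indices in $I_{0}$.
One direction is (b).
Suppose that $x$ and $y$ are not separated.
Let $\mathcal{O}$ be the set of arrows with range $(x,y)$ that lie in $s \times s$ for some $s \in S_{0}$.
Their domains are also unseparated pairs.
So for $i \in I_{0}$ and any $\xi$ with range $(x,y)$, the coefficients of $\xi(\omega_{i})_{\dom(\xi)}$ sum to $0$ over $\mathcal{O}$.
For $z = (x,y)$ the sum is $1$, and so \eqref{eq: dual} must involve an index outside $I_{0}$.

Let $Y$ be a class of unseparated points, containing distinct points $x$ and $y$.
An index outside $I_{0}$ occurs in $\varphi((x,y))$.
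By local constancy it occurs in $\varphi((x',y))$ for all $x'$ near $x$, so $x' \in Y$.
Thus $Y$ is open.
It is an intersection of idempotents of $S_{0}$, so it lies in $S_{0}$ by compactness, contrary to (a).
Hence $S_{0}$ separates points and contains every idempotent of $S$.

Put $\cG_{0} = \bigcup S_{0}$.
Its ample semigroup is $S_{0}$, and the dual basis restricts by (b).
For $s \in S$ and $i \notin I_{0}$, the claim and \eqref{eq: inner} show that $\varphi_{i}(\partial s)$ vanishes over all off-diagonal pairs.
It therefore vanishes over $(x,x)$ for each non-isolated $x$.
So if $\ran(g)$ is not isolated, the chain from $\ran(g)$ to $g$ uses only elements $s_{i} \in S_{0}$, and $g \in \cG_{0}$.
\end{proof}

A Perrot basis for $\cG_{0}$ becomes one for $\cG$ when we adjoin all the singletons $\{g\}$ with $\ran(g)$ isolated.
So we may replace $\cG$ by $\cG_{0}$.

\section{Construction: from a dual basis to a Perrot basis}

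\noindent
{\bf Note: }In Sections~3.1--3.4, $\cG$ is Hausdorff and second countable, $X$ is compact, the isotropy groups are torsion-free, and $\Omega$ has a dual basis as above, indexed by positive integers.\\

We shall move pairs of nearby points along elements of $\cG$.
We first bound the lengths of the moves, and then allow longer moves on closer pairs.
This leads to an almost invariant family of idempotents, which we finally make nested.

\subsection{Routes at a single scale}

Fix a compatible ultrametric $\rho$ on $X$ whose non-zero values are powers of $1/2$.
The {\em size} of a pair $(x,y)$ is $\rho(x,y)$.
Exhaust $\cG$ by compact open sets $X = C_{0} \subseteq C_{1} \subseteq \cdots$ with $C_{n}^{-1} = C_{n}$, $C_{m}C_{n} \subseteq C_{m+n}$ and $s_{i} \subseteq C_{i}$.
The {\em length} $\|g\|$ is the least $n$ with $g \in C_{n}$.
Then $\dist(g,h) = \|g^{-1}h\|$ is a metric on each $\cG^{x}$, and the edge of a wall of type $i$ has length at most $i$.
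An {\em $n$-walk} is a sequence in $\cG^{x}$ whose consecutive terms are at distance at most $n$.

Partition each $C_{n} \setminus C_{n-1}$ into finitely many elements of $S$, called {\em charts}, in such a way that inverses of charts are charts.
We count $X$ as a chart too.
A {\em step} is an arrow $(g,g') \in \cH$ with $g$ and $g'$ in the same chart, and its length is $\|g\|$.
A step is determined by its range and its first coordinate.
There are finitely many charts of each length, so compactness gives the following.
\begin{description}
\item[{\rm (L1)}] Given $n$ and $\eps > 0$, if $\|g\| \leq n$ and $(\ran(g),y)$ is small enough, there is a step with this range and with first coordinate $g$, and its domain has size at most $\eps$.
\item[{\rm (L2)}] Given $n$, a product of two steps of length at most $n$ is a step if its range is small enough.
\end{description}

A {\em route} is a composable sequence $\eta_{1}, \ldots, \eta_{N}$ of steps.
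Its partial products will be written $\xi_{j} = \eta_{1} \cdots \eta_{j} = (g_{j},g_{j}')$, where $\xi_{0} = \ran(\eta_{1})$.
Its {\em positions} are the pairs $\dom(\xi_{j})$, its {\em trace} is the walk $g_{0}, \ldots, g_{N}$, and its {\em value} is $\xi_{N}$, which we write as $(g,g')$.
It is an {\em $(n,\delta)$-route} if its steps have length at most $n$ and its positions have size at most $\delta$.

For a step $\eta$ in $a \times a$, where $a$ is a chart, $\Phi(\eta)$ is a restriction of the compactly supported functions $\varphi_{i}(\partial a)$.
So there is an increasing function $n \mapsto n^{+} > n$ with this property: if $\eta$ has length at most $n$, then $\Phi(\eta)$ has at most $n^{+}$ terms $(\xi,i)$, and in each of them $i \leq n^{+}$ and the first coordinate of $\xi$ has length at most $n^{+}$.
This applies to the steps $(g,g)$, and gives the following.
\begin{description}
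\item[{\rm (W1)}] If $\dist(g,h) \leq n$, there are at most $n^{+}$ walls between $g$ and $h$, all based within $n^{+}$ of $g$.
\item[{\rm (W2)}] If $g$ and $h$ are joined by an $n$-walk, each wall between them has type at most $n^{+}$ and is based within $n^{+}$ of the walk. So the chain from $g$ to $h$ is an $n^{+}$-walk lying within $2n^{+}$ of the given walk.
\end{description}

\begin{lemma}\label{le: loop}
For each $n$ there is $\delta > 0$ such that the value $(g,g')$ of an $(n,\delta)$-route is a step whenever $\|g\| \leq n$.
In particular, if $g$ is a unit, so is $g'$.
\end{lemma}
\begin{proof}
Make the set of points of the trace into a graph by joining points at distance at most $5n^{+}$.
Two of its points at distance at most $r$ have graph distance at most $r^{+}$.
Indeed, the chain between them has at most $r^{+}$ edges by (W1), and by (W2) we can move its vertices onto the trace.

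Let the {\em height} of $j$ be the graph distance from $g_{0}$ to $g_{j}$.
Consecutive heights differ by at most one.
Call $j \leq l$ a {\em return} if $j$ and $l$ have the same height $m$ and all indices between them have height at least $m$.
We claim that then $\dist(g_{j},g_{l}) \leq M$, where $M$ depends only on $n$.

A wall between $g_{j}$ and $g_{l}$ is based within $n^{+}$ of a point of height at least $m$.
It also lies between $g_{0}$ and one of $g_{j}, g_{l}$, say $g_{j}$.
So it is based within $(5n^{+})^{+}$ of a point $v$ on a graph geodesic from $g_{0}$ to $g_{j}$.
Put $r = n^{+} + (5n^{+})^{+}$.
The height of $v$ is at least $m - r^{+}$, and so $\dist(v,g_{j}) \leq 5n^{+}r^{+}$.
Thus every vertex of the chain from $g_{j}$ to $g_{l}$ is at bounded distance from one of its two ends.
The chain is an $n^{+}$-walk, so the claim follows.

Say that $j$ and $l$ are {\em linked} if $\xi_{j}^{-1}\xi_{l}$ is a step.
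Choose $\delta$ so that (L2) holds for steps of length at most $M + 2n$.
Linking is then transitive among indices whose trace points are at most $M + 2n$ apart.
Every return is linked, by induction on $l - j$.
This is clear if $l \leq j+1$.
If an intermediate index has height $m$, split the return there.
Otherwise $j+1 \leq l-1$ is a return, and $j$, $j+1$, $l-1$, $l$ are linked in succession.

Finally, $N$ has height $0$ or $1$.
In the first case $0 \leq N$ is a return.
In the second, let $j$ be the last index of height $0$; then $0 \leq j$ and $j+1 \leq N$ are returns.
In both cases $0$ and $N$ are linked.
\end{proof}

\begin{lemma}\label{le: reroute}
For each $n$ and $\eps > 0$ there is $\delta > 0$ such that every $(n,\delta)$-route, with value $(g,g')$, has the following properties.
\begin{enumerate}
\item There is an $(n^{+},\eps)$-route with the same value whose trace is the chain from $\ran(g)$ to $g$.
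\item If the wall $(h,i)$ occurs in $\beta(g)$, then $((h,h'),i)$ occurs in $\Phi(g,g')$ for some $h'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{le: loop}, we may assume that $\xi_{j}^{-1}\xi_{l}$ is a step whenever $\dist(g_{j},g_{l}) \leq 5n^{+}$.
For $h$ within $2n^{+}$ of $g_{j}$, put $\lambda(h) = \xi_{j}\sigma$, where $\sigma$ is the step with range $\dom(\xi_{j})$ and first coordinate $g_{j}^{-1}h$.
For small $\delta$, (L1) and (L2) show that $\lambda(h)$ exists, does not depend on $j$, and has domain of size at most $\eps$.
They also show that $\lambda(h_{1})^{-1}\lambda(h_{2})$ is a step whenever $\dist(h_{1},h_{2}) \leq n^{+}$.
Applying $\lambda$ to the chain gives (1).

For (2), we have $\Phi(g,g') = \sum_{j} \xi_{j-1}\Phi(\eta_{j})$.
We compare the coefficient of $(\lambda(h),i)$ in the $j$th term with the coefficient of $(h,i)$ in $\beta(g_{j}) - \beta(g_{j-1})$.
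Both vanish if $i > n^{+}$ or $\dist(g_{j-1},h) > n^{+}$.
Otherwise they are the values of $\varphi_{i}(\partial a)$, where $a$ is the chart of $\eta_{j}$, at the step $(c,c') = \xi_{j-1}^{-1}\lambda(h)$ and at $(c,c)$.
Only finitely many of these locally constant functions are involved, so the two values agree when $\delta$ is small.
Summing over $j$, the coefficient of $(\lambda(h),i)$ in $\Phi(g,g')$ equals that of $(h,i)$ in $\beta(g)$.
\end{proof}

\begin{corollary}\label{cor: single}
For each $n$ there is $\theta > 0$ such that $(n,\theta)$-routes satisfy the following.
\begin{enumerate}
\item For each $\eps > 0$ there is $M$ such that, if both end positions have size at least $\eps$, then $\|g\| \leq M$.
\item For each $\eps > 0$ and $M$ there is $\delta > 0$ such that, if $\|g\| \leq M$ and one end position has size at most $\delta$, then the other has size at most $\eps$.
\end{enumerate}
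\end{corollary}
\begin{proof}
Take $\theta$ from Lemma~\ref{le: reroute}.

(1) The pairs of size at least $\eps$ form a compact open set whose characteristic function lies in $\Omega$.
So for these pairs $p$, the arrows occurring in $\varphi(p)$ have first coordinates of length at most some $M_{0}$.
By \eqref{eq: inner} and Lemma~\ref{le: reroute}(2), every wall in $\beta(g)$ is based within $M_{0}$ of $\ran(g)$ or of $g$.
Following the chain, we obtain $\|g\| \leq 2M_{0} + 3n^{+}$.

(2) By Lemma~\ref{le: reroute}(1) and (W1), the value is a product of at most $M^{+}$ steps of length at most $n^{+}$. Apply (L1) repeatedly.
\end{proof}

\subsection{Routes at all scales}

Put $n_{1} = 1$, $n_{m+1} = n_{m}^{+}$, $N_{m} = 3n_{m+3}$ and $\delta_{0} = 1$.
For $m \geq 1$ we choose positive numbers $\theta_{m} > \theta_{m}' > \delta_{m}$ in turn, with $\theta_{m} < \delta_{m-1}/2$.
We call an $(N_{m},\theta_{m})$-route {\em $m$-thin}.
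\begin{description}
\item[{\rm (C1)}] Choose $\theta_{m}$ so that $m$-thin routes satisfy Lemma~\ref{le: loop}, Corollary~\ref{cor: single}, and Lemma~\ref{le: reroute} with $\eps = \delta_{m-1}$. Require also that (L1) supplies all steps of length at most $N_{m}$ at pairs of size at most $\theta_{m}$.
\item[{\rm (C2)}] Choose $\theta_{m}'$ so that a route of at most two steps of length at most $N_{m}$ is $m$-thin if it starts at a pair of size at most $\theta_{m}'$.
\item[{\rm (C3)}] Let $M_{m}$ bound $\|g\|$ for $m$-thin routes whose ends have size at least $\theta_{m}'$. Choose $\delta_{m}$ so that, if an $m$-thin route has $\|g\| \leq M_{m}^{+} + n_{m+3}$ and one end of size at most $\delta_{m}$, then its other end has size at most $\theta_{m}'$.
\end{description}

A step is {\em admissible at level $m$} if it has length at most $n_{m}$ and both its ends have size at most $\delta_{m}$.
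It is an {\em $m$-top step} if it has length at most $n_{m+2}$ and both its ends have size at most $\delta_{m}$.
A route is {\em admissible} if each step is admissible at some level.
It is of {\em stage $m$} if each step is an $m$-top step or is admissible at a level below $m$.
An admissible route is of stage $m$ for all large $m$.
When $m$ is understood, a position is {\em wide} if its size exceeds $\theta_{m}'$.

The edge of a wall is no longer than its type, so (C1) and Lemma~\ref{le: reroute}(1) give the following for $m \geq 2$.
\begin{description}
\item[{\rm (R)}] If an $m$-thin route has only walls of type at most $n_{m+1}$ in $\beta(g)$, then it has the same value as a route of $(m-1)$-top steps.
\end{description}

\begin{lemma}\label{le: reduce}
Let $m \geq 2$, and consider a route of stage $m$ whose ends are wide.
Then all walls in $\beta(g)$ have type at most $n_{m}$, and the route has the same value as a route of stage $m-1$.
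\end{lemma}
\begin{proof}
Cutting at the wide positions, we may assume that no interior position is wide.
A step that is not an $m$-top step is allowed at stage $m-1$.
It has length at most $n_{m-1}$, so it contributes only walls of type at most $n_{m}$.
This settles the case of a single step, since the ends of an $m$-top step are not wide.

In the remaining case the route is $m$-thin by (C2), so $\|g\| \leq M_{m}$.
By (W1), each wall in $\beta(g)$ is based within $M_{m}^{+}$ of $g_{0}$.
If one of them had type greater than $n_{m}$, it would be contributed by an $m$-top step.
It would then be based within $n_{m+3}$ of some $g_{j}$ whose position has size at most $\delta_{m}$.
Hence $\|g_{j}\| \leq M_{m}^{+} + n_{m+3}$.
By (C3), applied to the first $j$ steps, the initial position would not be wide.
So all the types are at most $n_{m}$, and (R) applies.
\end{proof}

\begin{proposition}\label{prop: proper}
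Let $(g,g')$ be the value of an admissible route.
\begin{enumerate}
\item If $g$ is a unit, so is $g'$.
\item If both ends have size at least $\eps > 0$, then $\|g\| \leq M(\eps)$, where $M(\eps)$ depends only on $\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
A route of stage $1$ is $1$-thin, and a route of stage $m$ with no wide position is $m$-thin.
Any other route of stage $m$ factors as $\alpha\gamma\zeta$, where $\gamma$ runs from the first wide position to the last.
Each of $\alpha$ and $\zeta$ is empty or $m$-thin, by (C2), and Lemma~\ref{le: reduce} applies to $\gamma$.

(2) Choose $m_{0}$ with $\theta_{m_{0}}' < \eps$.
Repeated use of Lemma~\ref{le: reduce} replaces the route by one of stage $m_{0}$.
So it suffices to find a bound $M(m,\eps)$ for routes of stage $m$, which we do by induction on $m$.
Corollary~\ref{cor: single}(1) deals with thin routes.
In particular it deals with $\alpha$ and $\zeta$, whose ends have size at least $\min(\eps,\theta_{m}')$.
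The route $\gamma$ contributes at most $M(m-1,\theta_{m}')$.

(1) We use induction on the stage $m$, thin routes being covered by Lemma~\ref{le: loop}.
Let $g = x$ be a unit, and let the traces of $\alpha$, $\gamma$ and $\zeta$ run from $x$ to $a$, from $a$ to $b$, and from $b$ to $x$.
The walls between $a$ and $b$ have type at most $n_{m}$.
If $\alpha$ or $\zeta$ is empty, then (R) applies to the other one, and the whole route reduces to stage $m-1$.

Suppose that neither is empty.
Each wall between $a$ and $b$ lies between $a$ and $x$ or between $x$ and $b$.
So the chain from $a$ to $b$ is an $n_{m}$-walk, and each of its vertices is within $2n_{m+3}$ of the trace of $\alpha$ or of $\zeta$.
It starts on the first trace and ends on the second, so one of its vertices $v$ is within $N_{m}$ of both.
By (W2), the walls between $v$ and $a$, and those between $b$ and $v$, have type at most $n_{m+1}$.

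Insert into each of $\alpha$ and $\zeta$ a step to $v$ followed by its inverse.
This does not change the value.
The route now has the form $\alpha_{1}\alpha_{2}\gamma\zeta_{1}\zeta_{2}$, where the traces of $\alpha_{1}$ and $\zeta_{1}$ end at $v$.
The four outer factors are $m$-thin by (C2).
By (R) and Lemma~\ref{le: reduce}, $\alpha_{2}\gamma\zeta_{1}$ has the same value as a route of stage $m-1$.
Its trace is closed, so this value is a unit by induction.
The original value is therefore the value of the $m$-thin route $\alpha_{1}\zeta_{2}$, and Lemma~\ref{le: loop} applies.
\end{proof}

\subsection{An almost invariant family of idempotents}

For $s \in S$ and $x \in \dom(s)$, write $s_{x}$ for the arrow of $s$ with domain $x$, and $s(x)$ for its range.
Write $s|U$ for the restriction of $s$ to $U$.
For a chart $a$, put $\delta(a) = \delta_{m}$, where $m \geq 1$ is least such that $a \subseteq C_{n_{m}}$.
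A word $w = a_{l} \cdots a_{1}$ in the charts, possibly empty, is {\em admissible on} a set $Y \subseteq \dom(w)$ if, for each $j$, both $a_{j-1} \cdots a_{1}(Y)$ and $a_{j} \cdots a_{1}(Y)$ have diameter at most $\delta(a_{j})$.
In that case $(w_{x},w_{y})$ is the value of an admissible route for all $x,y \in Y$, and $w^{-1}$ is admissible on $w(Y)$.

\begin{lemma}\label{le: words}
The following hold for all words $w$ and all sets $Y$ on which they are admissible, with constants independent of $w$ and $Y$.
\begin{enumerate}
\item If $w_{x}$ is a unit for one $x \in Y$, then it is a unit for every $x \in Y$.
\item For each $M$ there is $\delta > 0$ such that, if $x,y \in Y$, $\|w_{x}\| \leq M$ and $\rho(x,y) \leq \delta$, then $w_{x}$ and $w_{y}$ lie in the same chart.
\item For each $\eps > 0$ there is a positive $\eps^{\ast} < \eps$ such that, if $\diam Y \geq \eps$ and $x,z \in Y$ satisfy $\rho(x,z) \leq \eps^{\ast}$, then $\rho(w(x),w(z)) < \eps$.
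\item Given $\eps > 0$ and a compact open set $U$, only finitely many elements $w|U$ arise from words $w$ and sets $Y \supseteq U$ with $\diam Y \geq \eps$ and $\diam w(Y) \geq \eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Proposition~\ref{prop: proper}(1).

(2) Let $a$ be the chart containing $w_{x}$.
If $\delta$ is small, then $a$ is admissible on $\{x,y\}$.
Apply (1) to $wa^{-1}$ on $\{a(x),a(y)\}$.

(3) Suppose that $\rho(w(x),w(z)) \geq \eps$.
As $\rho$ is an ultrametric, some $y \in Y$ is at distance at least $\eps$ from both $x$ and $z$.
Also, $w(y)$ is at distance at least $\eps$ from one of $w(x), w(z)$, say $w(x)$.
Then $\|w_{x}\| \leq M(\eps)$.
If $\eps^{\ast}$ is small, (2) puts $w_{x}$ and $w_{z}$ in the same chart, and uniform continuity gives $\rho(w(x),w(z)) < \eps$, a contradiction.

(4) Given $z \in U$, choose $y \in Y$ with $\rho(z,y) \geq \eps$.
By (3) for $w^{-1}$, we have $\rho(w(z),w(y)) > \eps^{\ast}$, and so $\|w_{z}\| \leq M(\eps^{\ast})$.
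By (2), on each block of a fixed finite partition of $U$, the word $w$ agrees with one of finitely many charts.
\end{proof}

For each chart $a$, choose a positive $\delta'(a) \leq \delta(a)$ such that every set of diameter at most $\delta'(a)$ that meets $\dom(a)$ lies in $\dom(a)$ and has image of diameter at most $\delta(a)$.
Then choose a positive $\delta''(a) = \delta''(a^{-1}) \leq \delta'(a)^{\ast}$.
Define {\em strictly admissible} as we defined admissible, with $\delta''(a)$ in place of $\delta(a)$.

\begin{lemma}\label{le: extend}
Let $\eps = \rho(x,y) > 0$, and let $U(x,y)$ be the closed ball of radius $\eps^{\ast}$ about $x$.
A word $w$ that is strictly admissible on $\{x,y\}$ is admissible on $Y = U(x,y) \cup \{y\}$, and $\diam w(U(x,y)) < \eps$.
\end{lemma}
\begin{proof}
Suppose that the letters applied so far form a word $u$ that is admissible on $Y$.
Then $\diam u(U(x,y)) < \eps$ by Lemma~\ref{le: words}(3).
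Let $a$ be the next letter and put $\delta = \delta'(a)$.
It suffices to show that $\diam u(Y) \leq \delta$.
We know that $\rho(u(x),u(y)) \leq \delta^{\ast}$, so this is clear if $\delta \geq \eps$.
If $\delta < \eps$ and $\diam u(Y) > \delta$, then Lemma~\ref{le: words}(3) for $u^{-1}$ gives $\rho(x,y) < \delta < \eps$, which is false.
\end{proof}

Call two off-diagonal pairs {\em equivalent} if a strictly admissible word carries one to the other.
Each class contains a pair of greatest size, and we call such pairs {\em extreme}.
Let $\cF$ be the set of all the compact open sets $w(U(x,y))$, where $(x,y)$ is extreme and $w$ is strictly admissible on $\{x,y\}$.

\begin{proposition}\label{prop: family}\mbox{}
\begin{enumerate}
\item For each $\kappa > 0$, only finitely many members of $\cF$ have diameter at least $\kappa$.
\item Each $s \in S$ maps all but finitely many of the members of $\cF$ inside $\dom(s)$ to members of $\cF$.
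\item Each non-isolated point lies in infinitely many members of $\cF$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use the notation of Lemma~\ref{le: extend}, with $(x,y)$ extreme and $U = U(x,y)$.
Then $\diam w(Y) \leq \eps$.
So the condition $\diam w(Y) \geq \kappa$ forces $\eps \geq \kappa$, which leaves finitely many choices for $U$.
By Lemma~\ref{le: words}(4), it leaves only finitely many sets $w(U)$.
This proves (1).

Let $a$ be a chart with $w(U) \subseteq \dom(a)$.
If $\diam w(Y)$ is small enough in terms of $a$, then $aw$ is strictly admissible on $\{x,y\}$, and so $a(w(U)) \in \cF$.
By the previous paragraph, this proves (2) for charts.
Any $s$ is a finite disjoint union of restrictions of charts.
By (1), almost every member inside $\dom(s)$ lies in the domain of one of these pieces, so (2) holds for $s$.

Let $z$ be non-isolated and let $z' \neq z$.
Write $(z,z') = (w(x),w(y))$ with $(x,y)$ extreme and $w$ strictly admissible, so that $z \in w(U)$.
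If $\diam w(U) \geq \kappa$, then $\eps > \kappa$, and Lemma~\ref{le: words}(3) for $w^{-1}$ gives $\rho(z,z') > \kappa^{\ast}$.
Letting $z'$ tend to $z$, we obtain members of $\cF$ that contain $z$ and have arbitrarily small diameter.
None of them is a singleton, so (3) follows.
\end{proof}

\subsection{The construction of the Perrot basis}

For $x \neq y$, let $D(x,y)$ be the number of members of $\cF$ that contain both points.
For $n \geq 0$, let $\sim_{n}$ be the equivalence relation generated by the pairs with $D(x,y) \geq n$.
Its classes will be called {\em cells of level $n$}.

\begin{lemma}\label{le: cells}
The cells form a basis of compact open sets of $X$ that satisfies {\rm (B2)}.
Each $s \in S$ maps all but finitely many of the cells inside $\dom(s)$ to cells.
\end{lemma}
\begin{proof}
Cells are open by Proposition~\ref{prop: family}(3), so those of level $n$ form a finite clopen partition.
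These partitions become finer as $n$ grows.
By Proposition~\ref{prop: family}(1), $D$ is bounded on the pairs of size at least $\kappa$.
Since $\rho$ is an ultrametric, cells of large level have diameter less than $\kappa$.
This proves the first assertion.

By Proposition~\ref{prop: family}, applied to $s$ and to $s^{-1}$, the element $s$ induces a bijection between the members of $\cF$ that meet $\dom(s)$ and those that meet $\ran(s)$, apart from finitely many exceptions on each side.
Partition $\dom(s)$ into finitely many compact open sets $e$ such that neither $e$ nor $s(e)$ is cut by an exceptional member.
For each $e$ there is an integer $c$ with
$$D(s(x),s(y)) = D(x,y) + c \qquad \text{for all distinct } x,y \in e.$$
For large $n$, the set $e$ is a union of cells of level $n$, and $s(e)$ is a union of cells of level $n+c$.
The displayed formula shows that $s$ carries the former cells onto the latter.
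\end{proof}

\begin{proposition}\label{prop: basis}
The semigroup $S$ has a Perrot basis.
\end{proposition}
\begin{proof}
Let $T'$ consist of zero and all the elements $w|B$ such that $B$ is a cell, $w$ is admissible on $B$, and $w$ maps the cells inside $B$ bijectively onto the cells inside $w(B)$.
This is an inverse subsemigroup whose non-zero idempotents are the cells.
By Lemma~\ref{le: cells}, the restriction of a chart to any sufficiently small cell about a given point of its domain lies in $T'$.
So $T'$ satisfies (B1) and (B2).

Let $A$ be a cell with more than one point, and let $\Lambda_{A}$ be the maximal subgroup of $T'$ at $A$.
It is finite by Lemma~\ref{le: words}(4).
If $t \in \Lambda_{A}$ fixes a point $x$, then $t_{x}$ is an isotropy element of finite order.
So $t_{x}$ is a unit, and $t$ is the identity by Lemma~\ref{le: words}(1).
Thus $\Lambda_{A}$ acts freely on $A$.

It remains to remove these finite groups.
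For a cell $B$ with more than one point, let $B^{\sharp}$ be the smallest cell $A \supseteq B$ such that the stabilizer of $B$ in $\Lambda_{A}$ is trivial, if there is such a cell.
This construction has two properties.
\begin{enumerate}
\item[(a)] If $B^{\sharp}$ exists and $B_{1} \subseteq B$ is a cell with more than one point, then $B_{1}^{\sharp}$ exists and $B_{1}^{\sharp} \subseteq B^{\sharp}$. This is because an element of $\Lambda_{B^{\sharp}}$ that stabilizes $B_{1}$ stabilizes every cell between $B_{1}$ and $B^{\sharp}$.
\item[(b)] If $t \in T'$ and $B^{\sharp} \subseteq \dom(t)$, then $t(B)^{\sharp} = t(B^{\sharp})$, by conjugation.
\end{enumerate}
Let $T$ consist of zero, the cells, the singletons $\{g\}$ with $\ran(g)$ isolated, and the elements $t|B$ with $t \in T'$ and $\dom(t) = B^{\sharp}$.
By (a), $T$ is closed under restriction to cells.
By (b), it is closed under inverses and under products $uu'$ with $\dom(u) = \ran(u')$.
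Since cells are nested, $T$ is an inverse subsemigroup.
It satisfies (B2), and it satisfies (B3) by (b) and the definition of $B^{\sharp}$.

Finally, let $t \in T'$ and let $x \in A = \dom(t)$ be non-isolated.
The finite group $\Lambda_{A}$ acts freely, so every small cell $B$ about $x$ has trivial stabilizer in it.
Then $B^{\sharp} \subseteq A$, and $t|B \in T$.
This proves (B1).
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{the: main}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop: lift}, and (2)$\Rightarrow$(3) is Corollary~\ref{cor: base}.
Assume (3).
The isotropy groups are free by Corollary~\ref{cor: base}, and the reductions of Section~2.3 together with Proposition~\ref{prop: basis} give a Perrot basis.
This is (4).
Lemma~\ref{le: graph} gives (4)$\Rightarrow$(1), and Lemma~\ref{le: finite} gives the last assertion.
\end{proof}

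\begin{corollary}\label{cor: CK}
Let $S$ be a Boolean inverse semigroup.
\begin{enumerate}
\item $S$ is isomorphic to a corner of some $CK_{G}$ if and only if $\Z\cG$ is quasi-free and the isotropy groups at isolated points are cyclic.
\item $S \cong CK_{G}$ for a finite graph $G$ if and only if, in addition, $\Z\cG$ is finitely generated.
\end{enumerate}
The condition on isotropy is automatic if $S$ is fundamental.
\end{corollary}
\begin{proof}
Graph groupoids have cyclic isotropy, and the ring of a finite graph is finitely generated.
Conversely, a source with group $\Z$ may be replaced by a vertex whose only incoming edge is a loop, without changing the groupoid.
The isotropy at an isolated point is open, so it is trivial when $S$ is fundamental.
\end{proof}

In the next result the isomorphism need not preserve a diagonal, a grading or an involution.

\begin{corollary}
Let $\cG$ be an ample groupoid whose isotropy groups are torsion-free, and cyclic at isolated points.
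Suppose that $k\cG$ is isomorphic, as an algebra over the field $k$, to the Leavitt path algebra of a countable graph $E$ with finite in-degrees.
Then $\cG$ is the restriction of a graph groupoid to an open set of units that meets every orbit.
If $E$ is finite, then $\cG$ is isomorphic to the groupoid of a finite graph.
\end{corollary}
\begin{proof}
The Leavitt path algebra is the Steinberg algebra of the groupoid of $E$.
It is quasi-free by (1)$\Rightarrow$(3), and it is finitely generated if $E$ is finite.
So $\cG$ satisfies (3).
Now use Lemmas~\ref{le: graph} and~\ref{le: finite}, replacing each group $\Z$ by a loop as above.
\end{proof}

\begin{remark}
{\em Theorem~\ref{the: main} forces $S$ to have only countably many idempotents.
Hence the Leavitt path algebra of the graph with one vertex and uncountably many loops, which is unital, has Hochschild cohomological dimension greater than one over every field.
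This disproves the expectation, stated in the last remark of \cite{CLW}, that Leavitt path algebras of arbitrary graphs are quasi-free.}
\end{remark}

\begin{remark}
{\em The condition on torsion in (3) cannot be dropped, as the group of order two shows when $k = \mathbb{Q}$.
We have not described the groupoids with torsion whose algebra is quasi-free over one given field.
Nor can quasi-freeness be weakened to cohomological dimension one for the groupoid.
The action of $\Z$ on the $2$-adic integers has cohomological dimension at most one \cite{St1}, but it preserves a metric and so violates Corollary~\ref{cor: single}(1).}
\end{remark}

\end{document}
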